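\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[all]{xy}

\newtheorem{st}{Theorem}[section]
\newtheorem{prop}[st]{Proposition}
\newtheorem{lem}[st]{Lemma}
\newtheorem{defin}[st]{Definition}
\newtheorem{numb}[st]{}
\newenvironment{num}[1]{\begin{numb}\normalfont{\bf #1:}}{\end{numb}}
\newenvironment{pf}[1][proof]{\noindent\emph{#1:}}{\ \ $\Box$\medskip}

\newcommand{\Ha}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\rmap}{\longrightarrow}

\begin{document}

\title{Truncated Weil complexes, and the cyclic cohomology of Hopf algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Crainic's theorem that the truncations of the non-commutative Weil complex compute the cyclic cohomology $HC^*_\delta(\Ha)$ of a Hopf algebra, and that the projections between them are the $S$-operator. A cut made halfway between two consecutive truncations produces a contractible complex. This reduces the whole theorem to a one-line factorization of $\kappa-1$, where $\kappa$ is a rotation of words.

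\medskip
{\bf Keywords}: Cyclic cohomology, Hopf algebras, Weil complex, $S$-operator, Karoubi operator
\end{abstract}

\tableofcontents

\bigskip
\begin{center}{\bf INTRODUCTION}\end{center}

The cyclic cohomology $HC^*_\delta(\Ha)$ of Connes and Moscovici \cite{CoMo} supplies cyclic cocycles on any algebra which carries an action of the Hopf algebra $\Ha$ and an invariant trace. To pass from traces to higher traces, Crainic \cite{Cr} introduced a non-commutative Weil algebra $W(\Ha)$. Its truncations by the powers of the curvature ideal define a tower of cohomologies $HC^*_\delta(\Ha,n)$, $n\geq 0$. His main theorem (\cite{Cr}, Theorem 7.3) states that
\[ HC^*_\delta(\Ha,n)\cong HC^{*-2n}_\delta(\Ha), \]
by isomorphisms which respect the $S$-operator and turn the maps of the tower into $S$.

We know of two proofs. The one in \cite{Cr}, Section 8, replaces the truncations by auxiliary complexes, and follows $S$ and the tower through this replacement. It then inverts the comparison map by means of a weighted Cartan homotopy and a $3\times 3$ diagram; one of the required identities is a long computation. Nikonov and Sharygin (\cite{NS}, Section 2.2) extended the theorem to more general coefficients, and gave a second proof. They keep the auxiliary complexes, identify them with quotients of the cyclic complex of the cobar algebra by a result of Karoubi, and use the vanishing of the higher cyclic homology of free algebras. The relation with $S$ then needs a separate diagram chase, in which the maps have to be rescaled.

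Our goal is to prove Crainic's theorem without any of these steps. The usual truncation kills the words containing more than $n$ curvatures. In the Hochschild-type complex used to define $S$, we kill instead the words containing at least $n$ curvatures \emph{after the first letter}. The quotient $E_n$ lies between the truncations of order $n$ and $n-1$, and it is visibly contractible. Only one fact remains to be proved: the rotation $\kappa$, which takes a word from one curvature to the next, acts trivially in cohomology. This holds because $\kappa-1$ factors through an acyclic complex (formula (\ref{key})). The isomorphism and both of its relations with $S$ are then read off from the same diagram. We use nothing beyond long exact sequences and averaging over finite cyclic groups.

Several ingredients are borrowed. Sections \ref{Prel} and \ref{Weil} contain the set-up of \cite{Cr}, which builds on \cite{Q1}; we reprove what we need from it. The contractions $\theta$ and $s$, and up to sign the formula for the isomorphism, are also Crainic's. So is the device of factoring through an acyclic complex, which he applies to a more complicated operator at the end of his proof. The complex $E_n$ is the odd part of an even level of the Cuntz-Quillen tower \cite{CQ}, and cyclic group actions like that of $\kappa$ occur in Quillen's work on extensions \cite{Q2}. Formula (\ref{key}) is a version of Karoubi's identity $1-\kappa=bd+db$ \cite{Ka}. Our contribution is the observation that $E_n$ and this identity suffice.

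The paper is organized as follows. Section \ref{Prel} contains the only use of the antipode. In Section \ref{Weil} we define the complexes and state the theorem (Theorem \ref{main}). Its proof is in Section \ref{Proof}.

\section{Preliminaries on localization}
\label{Prel}

In this section we show that cyclic permutations make sense modulo coinvariants.

Throughout, $\Ha$ is a Hopf algebra over ${\bf C}$, with counit $\epsilon$ and coproduct $\Delta h=h_0\otimes h_1$ (summation understood). We fix a character $\delta$, write $S_\delta(h)=\delta(h_0)S(h_1)$ for the twisted antipode, and assume
\[ S_\delta^2=Id. \]
The Hopf algebra axioms give $S_\delta(gh)=S_\delta(h)S_\delta(g)$ and $S_\delta(h_0)h_1=\delta(h)1$. The localization $V_\delta$ of an $\Ha$-module $V$ is its quotient by the span of the coinvariants $hv-\delta(h)v$. Tensor products carry the diagonal action.

\begin{lem}\label{flip}
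For $\Ha$-modules $U$ and $V$, the flip $u\otimes v\mapsto v\otimes u$ induces a map $(U\otimes V)_\delta\to(V\otimes U)_\delta$. Moreover, $h\otimes v\mapsto S_\delta(h)v$ induces an isomorphism $(\Ha\otimes V)_\delta\cong V$, with inverse $v\mapsto 1\otimes v$.
\end{lem}

\begin{pf}
The coinvariants in $U\otimes V$ span the same subspace as the elements
\begin{equation}\label{rel}
hu\otimes v-u\otimes S_\delta(h)v .
\end{equation}
Indeed, modulo coinvariants,
\[ u\otimes S_\delta(h)v=\delta(h_0)\,u\otimes S(h_1)v\equiv h_0u\otimes h_1S(h_2)v=hu\otimes v, \]
while modulo the elements (\ref{rel}) one has $h_0u\otimes h_1v\equiv u\otimes S_\delta(h_0)h_1v=\delta(h)\,u\otimes v$. Put $g=S_\delta(h)$, so that $h=S_\delta(g)$. The flip sends (\ref{rel}) to $-(gv\otimes u-v\otimes S_\delta(g)u)$, which is again of this form. The last assertion follows from (\ref{rel}) with $U=\Ha$, since $S_\delta$ reverses products.
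\end{pf}

\section{The Weil complex and the S-operator}
\label{Weil}

In this section we fix the notation, check the elementary identities satisfied by the operators on the Weil algebra, and state the theorem. From now on the letter $S$ is reserved for the periodicity operator.

\begin{num}{Words}
The Weil algebra $W(\Ha)$ is the free non-unital graded algebra on the \emph{letters} $h$ (of degree $1$) and $\omega_h$ (of degree $2$), both linear in $h\in\Ha$. The letters $\omega_h$ are the \emph{curvatures}. The \emph{length} of a word is its number of letters, and its \emph{weight} is its number of curvatures. In an expression $ax$, $a$ is a letter and $x$ is a possibly empty word of degree $|x|$.

The differential is $\del=\del_0+d$, where $\del_0$ and $d$ are the odd derivations with
\[ \del_0h=-h_0h_1,\qquad \del_0\omega_h=\omega_{h_0}h_1-h_0\omega_{h_1},\qquad dh=\omega_h,\qquad d\omega_h=0. \]
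Thus $\del_0$ preserves the weight and $d$ raises it by one. We also put
\[ t(ax)=(-1)^{|a||x|}xa,\qquad \mu(ax)=\del_0(a)x,\qquad b_0=\del_0+t\mu,\qquad b=b_0+d. \]
On words of length $p$ we have $t^p=1$, and we set $N=1+t+\dots+t^{p-1}$. Explicitly,
\begin{align}
b(hx)&=\omega_hx-h_0h_1x-h\,\del x+(-1)^{|x|}h_1xh_0,\label{b1}\\
b(\omega_hx)&=\omega_{h_0}h_1x+\omega_h\del x-(-1)^{|x|}\omega_{h_1}xh_0-h_0\omega_{h_1}x+h_1x\omega_{h_0}.\label{b2}
\end{align}
\end{num}

\begin{lem}\label{ident}
One has $\del^2=b^2=0$, $dt=td$, $bN=N\del$ and $\del(t-1)=(t-1)b$.
\end{lem}

\begin{pf}
Coassociativity gives $\del(h_0h_1)=\del\omega_h$. Hence the derivation $\del^2$ kills $h$, and then also $\omega_h=\del h+h_0h_1$.

For $b^2=0$, adjoin a dotted copy $\dot a$ of each letter. Let $D$ be the derivation from $W(\Ha)$ to this larger algebra with $Da=\dot a$, and put $\del\dot a=D\del a$. Then $\del D=D\del$, so that still $\del^2=0$. Modulo graded commutators, the span of the words with exactly one dot is identified with $W(\Ha)$ by $\dot ax\leftrightarrow ax$. Under this identification $\del$ becomes $b$: the extra term $t\mu$ occurs when the dot falls on the second letter of $\del_0a$.

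Finally, $d$ applies the same operator to each letter in turn, so it commutes with $t$ and $N$. On words of length $p$,
\[ \del_0=\sum_{i=0}^{p-1}t^{-i}\mu t^i,\qquad b_0=\sum_{i=0}^{p}t^{-i}\mu t^i . \]
Therefore $b_0N=N\mu N=N\del_0$ and $\del_0t=t(b_0-\mu)$. The second equality is equivalent to $\del_0(t-1)=(t-1)b_0$.
\end{pf}

We need two operators of degree $-1$, which act on the first letter only:
\[ \theta(\omega_hx)=hx,\quad \theta(hx)=0,\qquad\qquad s(hx)=-\epsilon(h)x,\quad s(\omega_hx)=0, \]
with the convention $s(h)=0$. Note that $\theta$ lowers the weight by one, and $s$ preserves it.

\begin{lem}\label{contr}
One has $b\theta+\theta b=1$ and $\del s+s\del=1$.
\end{lem}

\begin{pf}
By (\ref{b1}), $\theta b(hx)=hx$. By (\ref{b2}) and (\ref{b1}),
\[ \theta b(\omega_hx)=h_0h_1x+h\,\del x-(-1)^{|x|}h_1xh_0=\omega_hx-b(hx). \]
The counit axiom gives $s\del(hx)=hx+\epsilon(h)\del x$ and $s\del(\omega_hx)=\omega_hx$.
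\end{pf}

Separating the weights in the two lemmas, we also get
\begin{equation}\label{weights}
d\del_0=-\del_0d,\qquad \del_0(t-1)=(t-1)b_0,\qquad \theta b_0=-b_0\theta,\qquad \del_0s+s\del_0=1.
\end{equation}

\begin{num}{Localization and truncation}
The Hopf algebra acts on letters by $g\cdot h=gh$, $g\cdot\omega_h=\omega_{gh}$, and diagonally on words. Put
\[ W=W(\Ha)_\delta . \]
Since $\Delta$ and $\epsilon$ are algebra maps, the operators $\del_0,d,\mu,\theta,s$ are $\Ha$-linear, and hence descend to $W$. By Lemma \ref{flip}, so does $t$, and with it $N$ and $b$. Consequently \emph{all the identities above hold on $W$}. The action preserves the \emph{pattern} of a word, that is, its length and the positions of its curvatures. So $W$ is the direct sum of its components of fixed pattern, and we continue to call the images of words simply words.

Let $W^{(m)}$ be the part of $W$ of weight $m$. The words of weight $>n$ span the $(n+1)$-st power of the curvature ideal, and are stable under $\del$, $b$ and $t$. We denote the quotient of $W$ by their span by $W_n$ when it carries the differential $\del$, and by $W_n^b$ when it carries $b$. Since $s$ preserves the weight,
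\begin{equation}\label{acyc}
\mbox{the complexes $W_n$ and $(W^{(m)},\del_0)$ are acyclic, for all $n,m\geq 0$.}
\end{equation}
If the word $y$ has length $k$, the graded commutator $[y,z]$ equals $(1-t^k)(yz)$. Hence the truncated Weil algebra modulo commutators and coinvariants, denoted $W_n(\Ha)_{\natural,\delta}$ in \cite{Cr}, is the complex
\[ W_{n,\natural}=W_n/(t-1)W_n . \]
We write $\natural:W_n\to W_{n,\natural}$ and $\pi:W_{n,\natural}\to W_{n-1,\natural}$ for the projections.
\end{num}

\begin{defin}
For $n\geq 0$, put $HC^*_\delta(\Ha,n)=H^{*+1}(W_{n,\natural})$.
\end{defin}

\begin{num}{The $S$-operator}\label{Sop}
On each length, $t$ generates the action of a finite cyclic group. In characteristic zero, $N$ identifies the quotient by the image of $t-1$ with the kernel of $t-1$. Thus Lemma \ref{ident} gives two short exact sequences of complexes, in which $K_n$ is the cokernel of $N$:
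\begin{gather}
0\rmap W_{n,\natural}\stackrel{N}{\rmap}W_n^b\rmap K_n\rmap 0,\label{ex1}\\
0\rmap K_n\stackrel{t-1}{\rmap}W_n\stackrel{\natural}{\rmap}W_{n,\natural}\rmap 0.\label{ex2}
\end{gather}
Let $\lambda_n$ and $\eta_n$ be their respective connecting maps. The $S$-operator is
\[ S=\lambda_n\eta_n:H^*(W_{n,\natural})\rmap H^{*+2}(W_{n,\natural}). \]
In other words, $S[\natural u]=[\natural w]$ when $\del u=(t-1)v$ and $bv=Nw$, exactly as in \cite{Cr}. By (\ref{acyc}), \emph{$\eta_n$ is an isomorphism}.

For $n=0$, Lemma \ref{flip} identifies the part of $W_0$ of degree $p+1$ with $\Ha^{\otimes p}$. Then $(-1)^pt$ becomes
\[ (h^1,\dots,h^p)\mapsto S_\delta(h^1)\cdot(h^2,\dots,h^p,1). \]
By (\ref{b1}), $-b$ becomes the alternating sum of the cofaces which insert $1$ on the left, apply $\Delta$ to one entry, or insert $1$ on the right. These are the formulas of \cite{CoMo}. So $HC^*_\delta(\Ha,0)=HC^*_\delta(\Ha)$, with its usual $S$-operator.
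\end{num}

We can now state Crainic's theorem; it is proved in the next section.

\begin{st}\label{main}
For every $n\geq 1$ there is an isomorphism
\[ \beta:HC^*_\delta(\Ha,n)\stackrel{\sim}{\rmap}HC^{*-2}_\delta(\Ha,n-1) \]
such that
\[ \beta S=\pi=S\beta . \]
It is given on cocycles by $\natural\, s\,(t-1)\,\theta N$. Consequently $\beta^n$ is an isomorphism $HC^*_\delta(\Ha,n)\cong HC^{*-2n}_\delta(\Ha)$ commuting with $S$, and these isomorphisms identify the tower
\[ \cdots\stackrel{\pi}{\rmap}HC^*_\delta(\Ha,2)\stackrel{\pi}{\rmap}HC^*_\delta(\Ha,1)\stackrel{\pi}{\rmap}HC^*_\delta(\Ha,0) \]
with the tower of $S$-operators of $HC^*_\delta(\Ha)$.
\end{st}

\section{Proof of Theorem \ref{main}}
\label{Proof}

In this section we place a contractible complex between $W_n^b$ and $W_{n-1}^b$, and deduce the theorem by comparing the three. We fix $n\geq 1$.

\begin{num}{The intermediate truncation}
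Write $W^{(n)}=U\oplus P$, where $U$ is spanned by the words which begin with a letter $h$, and $P$ by those which begin with a curvature. Put
\[ G=U\oplus\bigoplus_{m>n}W^{(m)},\qquad E_n=(W/G,\ b). \]
By (\ref{b1}) we have $b_0U\subset U$, so $G$ is stable under $b$. It is also stable under $\theta$: it is spanned by the words $ax$ with $x$ of weight $\geq n$, and $\theta$ does not change $x$. By Lemma \ref{contr}, \emph{$E_n$ is contractible}.

There are surjections $W_n^b\to E_n\to W_{n-1}^b$. The kernel of the second is $W^{(n)}/U$, which we identify with $P$. By (\ref{b2}), its differential is
\begin{equation}\label{bP}
\bar b(\omega_hx)=\omega_{h_0}h_1x+\omega_h\del_0x-(-1)^{|x|}\omega_{h_1}xh_0 .
\end{equation}
\end{num}

\begin{prop}\label{crux}
The map $N:W^{(n)}/(t-1)W^{(n)}\to W^{(n)}/U=P$ is injective, and its cokernel is an acyclic complex.
\end{prop}

\begin{pf}
Let $r:W^{(n)}\to P$ rotate a word until its first curvature is in front. That is, $r(y)=t^iy$ if $i$ letters precede that curvature. This is a projection onto $P$, with $rt=r$ on $U$, and
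\[ r(y)-y=(t-1)(y+ty+\dots+t^{i-1}y)\in(t-1)U. \]
So its kernel is $(t-1)U$, which is stable under $\del_0$ by (\ref{weights}). Applying $r$ to
\[ \del_0(\omega_hx)=\omega_{h_0}h_1x+\omega_h\del_0x-h_0\omega_{h_1}x \]
gives (\ref{bP}). Hence $r:(W^{(n)},\del_0)\to(P,\bar b)$ is a chain map.

The operator $\kappa=rt:P\to P$ rotates a word to its next curvature, so $\kappa^n=1$. The map $r$ identifies $W^{(n)}/(t-1)W^{(n)}$ with $P/(\kappa-1)P$. For a word $y\in P$, the terms of $Ny$ which lie in $P$ are $y,\kappa y,\dots,\kappa^{n-1}y$. So the map in the statement is the norm map of this action of ${\bf Z}/n$. It is therefore injective, with image the invariants $P^\kappa$.

For $y=\omega_hx\in P$ we have $d\theta y=y-h\,dx\equiv y$ modulo $U$. Since $r(t-1)$ kills $U$, and $d$ commutes with $t$, we obtain
\begin{equation}\label{key}
\kappa-1=r\,d\,(t-1)\,\theta .
\end{equation}
Thus $\kappa-1$ is the composition
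\[ (P,\bar b)\xrightarrow{\ (t-1)\theta\ }(W^{(n-1)},\del_0)\xrightarrow{\ rd\ }(P,\bar b). \]
Both arrows anticommute with the differentials, by (\ref{weights}) and $\theta U=0$. The middle complex is acyclic by (\ref{acyc}). So $\kappa-1$ is a chain map which vanishes in cohomology. Now $P=P^\kappa\oplus(\kappa-1)P$ as complexes, and $\kappa-1$ is invertible on the second summand. That summand is therefore acyclic.
\end{pf}

\begin{pf}[proof of Theorem \ref{main}]
The chain map $N:W_{n,\natural}\to E_n$ preserves the weight. It is injective in weights $<n$ by (\ref{ex1}), and in weight $n$ by Proposition \ref{crux}. Denote its cokernel by $L_n$. We get a commutative diagram of complexes with exact rows:
\[ \xymatrix{
0\ar[r] & W_{n,\natural}\ar[r]^-{N}\ar@{=}[d] & W_n^b\ar[r]\ar[d] & K_n\ar[r]\ar[d]^-{f} & 0\\
0\ar[r] & W_{n,\natural}\ar[r]^-{N}\ar[d]^-{\pi} & E_n\ar[r]\ar[d] & L_n\ar[r]\ar[d]^-{g} & 0\\
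0\ar[r] & W_{n-1,\natural}\ar[r]^-{N} & W_{n-1}^b\ar[r] & K_{n-1}\ar[r] & 0 } \]
The connecting map $\lambda$ of the middle row is an isomorphism, because $E_n$ is contractible. The map $g$ is surjective, and its kernel is the part of $L_n$ of weight $n$. This is the acyclic cokernel of Proposition \ref{crux}, so $g$ is an isomorphism in cohomology. We therefore have three isomorphisms
\[ H^{*}(W_{n,\natural})\xleftarrow{\ \lambda\ }H^{*-1}(L_n)\xrightarrow{\ g\ }H^{*-1}(K_{n-1})\xleftarrow{\ \eta_{n-1}\ }H^{*-2}(W_{n-1,\natural}), \]
and we define $\beta=\eta_{n-1}^{-1}\,g\,\lambda^{-1}$.

Naturality of connecting maps, applied to the diagram and to (\ref{ex2}), gives
\[ \lambda_n=\lambda f,\qquad \lambda_{n-1}g=\pi\lambda,\qquad gf\eta_n=\eta_{n-1}\pi . \]
Hence
\[ \beta S=\eta_{n-1}^{-1}g\lambda^{-1}\lambda_n\eta_n=\eta_{n-1}^{-1}gf\eta_n=\pi,
\qquad S\beta=\lambda_{n-1}g\lambda^{-1}=\pi . \]
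It follows that $\beta^nS=S\beta^n$ and $\beta^{n-1}\pi=S\beta^n$, which is the assertion about the tower.

Finally, the two contractions invert the two connecting maps: $\lambda^{-1}[w]=[\theta Nw]$ and $\eta_{n-1}^{-1}[v]=[\natural s(t-1)v]$ for cocycles $w$ and $v$. This gives the formula for $\beta$.
\end{pf}

\begin{num}{Example}
Take $\Ha={\bf C}$, and write $e$ and $\omega$ for the two letters attached to $1$. The Chern-Simons form $c=\frac12e\omega-\frac16e^3$ is a cocycle of $W_{1,\natural}$. We have $\theta Nc=\frac12e^2$ and $(t-1)\frac12e^2=-e^2$, so $\beta[c]=[e]$. In $W_0$ one has $\del e=(t-1)\frac12e^2$ and $b(\frac12e^2)=N(-\frac16e^3)$. Hence $S\beta[c]=[-\frac16e^3]=\pi[c]$, in agreement with the theorem.
\end{num}

\end{document}
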